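# Optimal stability estimates for multiresolution signals under irregular and random deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola and Trapasso bounded the $L^2$ error $f(x-\tau(x))-f(x)$, for $f$ in a shift-invariant space at scale $s$, in terms of $\|\tau\|_\infty/s$. We improve their results in three ways.

1. We characterize the multiresolution spaces in which their estimate holds. Their Lipschitz-type hypothesis can be replaced by $H^1$ regularity in every dimension.
2. For the standard spaces we determine the operator norm of the error, up to constants, for each measurable $\tau$. In particular, $\|\tau\|_\infty$ can be replaced by a local $L^p$ mean exactly when $p\ge2$ and $p>d$.
3. For random deformations we lower their growth exponent from $d$ to $d-1$, and their Besov regularity from $d/2$ to $(d-1)/2$. Both new values are optimal.

## 1. Setting and known results

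We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$, and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Let $Q_k=k+[0,1)^d$ for $k\in\mathbb Z^d$, and $\mathcal Q_s=\{sQ_k\}_k$. Put

$$\omega(f,t)=\sup_{|y|\le t}\|f(\cdot-y)-f\|,\qquad \Theta_m(t)=\begin{cases}t,&0\le t\le1,\\ t^{m/2},&t\ge1.\end{cases}$$

**Spaces.** Throughout, $U\ne\{0\}$ is a closed subspace of $L^2(\mathbb R^d)$ that consists of continuous functions and is invariant under integer translations. Set $U_s=\{f(\cdot/s):f\in U\}$. We call $U$ *refinable* if $U\subset U_{1/2}$. A *generator* is a function $\phi$ whose integer translates form a Riesz basis of $U$.

Suppose that $V_j=U_{2^j}$ is a multiresolution analysis (MRA): $U$ is refinable, $\bigcup V_j$ is dense and $\bigcap V_j=\{0\}$. Let $P_j$ be the orthogonal projection onto $V_j$. For $f\in L^2$ put

$$f_j=(P_j-P_{j+1})f\in V_j,\qquad \|f\|_{\dot B^\sigma_{2,1}}=\sum_{j\in\mathbb Z}2^{-j\sigma}\|f_j\|.$$

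Let $PW$ be the space of functions with spectrum in $[-\pi,\pi]^d$. The choice $U=PW$ gives the classical Besov norms, including

$$\|f\|_{B^\sigma_{2,q}}=\|P_0f\|+\big\|(2^{-j\sigma}\|f_j\|)_{j<0}\big\|_{\ell^q}.$$

**Deformations.** A *field* is a jointly measurable random map $\tau:\mathbb R^d\to\mathbb R^d$. Deterministic maps are a special case. Put $F_\tau f(x)=f(x-\tau(x))$ and

$$N_s(\tau)=\sup\big\{(\mathbb E\|F_\tau f-f\|^2)^{1/2}:\ f\in U_s,\ \|f\|=1\big\}.$$

For a random variable $R\ge0$, let $\mathcal T(R)$ be the class of fields such that $|\tau(x)|$ has the law of $R$ for every $x$.

Implicit constants depend only on $d$, $U$ and the exponents in the statement.

**The best previous results.** Nicola and Trapasso [NT] assume that $U$ has a generator $\phi$. They require each of $\phi$ and $\nabla\phi$ either to lie in the Wiener amalgam space $W(L^\infty,\ell^1)$ or to satisfy a periodized Sobolev condition of order $>1/2$ in each variable. From this they derive, for $f\in U$ [NT, Theorem 5.3],

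$$\sum_k\sup_{Q_k}|f|^2\lesssim\|f\|^2,\tag{W}$$

$$\sum_k\|\nabla f\|_{L^\infty(Q_k)}^2\lesssim\|f\|^2.\tag{L}$$

In particular, their signals are locally Lipschitz. Their main theorem [NT, Theorem 5.7] is

$$N_s(\tau)\lesssim\Theta_d(\|\tau\|_\infty/s)\qquad\text{for all } s>0 \text{ and deterministic }\tau\in L^\infty.\tag{1}$$

Summing over scales gives their estimate on $\dot B^{d/2}_{2,1}$ [NT, Theorem 5.9]. For $\tau\in\mathcal T(R)$ they prove [NT, Theorem 8.1]

$$N_s(\tau)^2\lesssim\mathbb E\,\Theta_d(R/s)^2,\tag{2}$$

$$\mathbb E\|F_\tau f-f\|^2\lesssim\mathbb E[R^2]\,\|f\|^2_{\dot B^1_{2,1}}+\mathbb E[R^d]\,\|f\|^2_{\dot B^{d/2}_{2,1}}.\tag{3}$$

When $d=1$, the first term on the right of (3) is absent.

Earlier estimates for band-limited signals [WB] and Sobolev signals [K] require $\tau\in C^1$ with small gradient. See [GT] for a recent account. I know of no previous improvement of (1)–(3).

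The exponents in (1) are sharp for bounds that depend only on $\|\tau\|_\infty$ [NT, §7]. An improvement of (1) must therefore weaken its hypotheses or measure $\tau$ more finely. We do both.

## 2. New results

### The exact hypothesis for (1)

**Theorem A.** *Let $U$ be refinable.*

*(a) If (W) holds, then for $f\in U_s$ and deterministic $\tau$ with $\|\tau\|_\infty\le r\le s$,*

$$\|F_\tau f-f\|\lesssim\sum_{j\ge0}\omega(f,2^{-j}r).\tag{4}$$

*In particular, $\|F_\tau f-f\|\lesssim r\|\nabla f\|$ if $f\in H^1$.*

*(b) Estimate (1) holds if and only if (W) holds and $U\subset H^1(\mathbb R^d)$.*

*(c) More generally, let $0<\alpha\le1$, and replace $\Theta_d(t)$ by $t^\alpha$ for $t\le1$. The resulting version of (1) holds if and only if (W) holds and $\omega(f,t)=O(t^\alpha)$ for each $f\in U$.*

Thus for a refinable space with a continuous compactly supported generator $\phi$, estimate (1) holds exactly when $\phi\in H^1$. Section 4 gives such a $\phi$ that is not Lipschitz. It also shows that refinability cannot be dropped when $d\ge2$.

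The supremum over $\tau$ of the left side of (4) is an averaged modulus of smoothness in the sense of Sendov and Popov [SP]. For general continuous functions of one variable, the classical bound for it has an extra factor $2^{j/2}$ in the sum; see [KL, §3.2]. Estimate (4) has no such loss in any dimension.

### The norm of each deformation

Define

$$\Lambda_s(\tau)^2=\sup_{Q\in\mathcal Q_s}\frac1{|Q|}\,\mathbb E\int\Big(\mathbf 1_Q(x)+\mathbf 1_Q(x-\tau(x))\Big)\min\Big(1,\frac{|\tau(x)|}{s}\Big)^2dx.$$

For discontinuous $f$ we define $F_\tau f$ using the precise representative $f^*(z)=\lim_{\varepsilon\to0}M_\varepsilon f(z)$, where $M_\varepsilon f(z)$ is the mean of $f$ over $B(z,\varepsilon)$. Theorems B(c) and E include the assertion that, almost surely, $f^*(x-\tau(x))$ exists for almost every $x$.

**Theorem B.**

*(a) The bound $N_s(\tau)\lesssim\Lambda_s(\tau)$ holds for all fields and all $s>0$ if and only if (L) holds.*

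*(b) Let $U$ be refinable and satisfy (L). Suppose that $U$ contains a nonzero $C^1$ function or has a compactly supported generator. Then, for all fields and all $s>0$,*

$$N_s(\tau)\asymp\Lambda_s(\tau).$$

*(c) For an MRA satisfying (L),*

$$(\mathbb E\|F_\tau f-f\|^2)^{1/2}\lesssim\sum_j\Lambda_{2^j}(\tau)\|f_j\|\tag{5}$$

*whenever the sum is finite. If the hypotheses of (b) also hold and $\sigma>0$, the best constant $K$ in $(\mathbb E\|F_\tau f-f\|^2)^{1/2}\le K\|f\|_{\dot B^\sigma_{2,1}}$ satisfies $K\asymp\sup_j2^{j\sigma}\Lambda_{2^j}(\tau)$.*

Part (b) covers band-limited functions and splines of degree at least one, which are the examples of (1) given in [NT].

Now let

$$A_p(\tau,s)=\sup_{Q\in\mathcal Q_s}\Big(\frac1{|Q|}\,\mathbb E\int_Q|\tau|^p\Big)^{1/p}.$$

This is at most $\|\tau\|_\infty$, and it can be small for unbounded $\tau$.

**Corollary C.** *Assume (L), and let $0<p<\infty$. The estimate*

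$$N_s(\tau)\lesssim\Theta_d\big(A_p(\tau,s)/s\big)$$

*holds for all fields and all $s>0$ if and only if $p\ge2$ and $p>d$. For other $p$ it already fails for deterministic fields.*

### Random deformations

**Theorem D.** *Suppose that $U$ satisfies (1). Then, for every $R$ and every $s>0$,*

$$\sup_{\tau\in\mathcal T(R)}N_s(\tau)^2\asymp\mathbb E\,\Theta_{d-1}(R/s)^2.$$

This replaces $d$ by $d-1$ in (2), and it is sharp for every individual law.

**Theorem E.** *Put $\beta=(d-1)/2$.*

*(a) Consider an MRA satisfying (1). If $\tau\in\mathcal T(R)$, $f\in L^2$ and $\sum_{j<0}2^{-j\beta}\|f_j\|<\infty$, then*

$$\mathbb E\|F_\tau f-f\|^2\lesssim\mathbb E\Big(\sum_j\Theta_{d-1}(R/2^j)\|f_j\|\Big)^2.\tag{6}$$

*In particular,*

$$\mathbb E\|F_\tau f-f\|^2\lesssim\begin{cases}\mathbb E[R^{2\sigma}]\,\|f\|^2_{\dot B^\sigma_{2,1}},&d\le3,\ \beta\le\sigma\le1,\\[2pt] \mathbb E[R^2]\,\|f\|^2_{\dot B^1_{2,1}}+\mathbb E[R^{d-1}]\,\|f\|^2_{\dot B^\beta_{2,1}},&d\ge3.\end{cases}$$

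*(b) For the classical spaces, $\|f\|_{\dot B^1_{2,1}}$ can be replaced by $\|\nabla f\|$ in the first term of the last line. If $d\le2$, then for all $f\in H^1$ and $\tau\in\mathcal T(R)$,*

$$\mathbb E\|F_\tau f-f\|^2\lesssim\mathbb E[R^2]\,\|\nabla f\|^2.$$

*(c) Let $d\ge2$, $\mathbb P(R>0)>0$, $\sigma\in\mathbb R$ and $1\le q\le\infty$. The following are equivalent.*

- *For each $\tau\in\mathcal T(R)$ there is $C<\infty$ such that $\mathbb E\|F_\tau f-f\|^2\le C\|f\|^2_{B^\sigma_{2,q}}$ for all Schwartz functions $f$.*
- *$\mathbb E[R^{d-1}]<\infty$, and either $\sigma>\beta$ or $(\sigma,q)=(\beta,1)$.*

For images ($d=2$), estimate (3) needs a second moment and $B^1_{2,1}$ regularity. Theorem E needs only a first moment and $B^{1/2}_{2,1}$ regularity, which allows unbounded signals.

## 3. Preliminaries

Replacing $\tau(x)$ by $\tau(sx)/s$ reduces statements about $N_s$ and $\Lambda_s$ to the case $s=1$. For continuous $f$ put

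$$O_tf(x)=\sup_{|y|\le t}|f(x-y)-f(x)|,\qquad f^\#(x)=\sup_{|y|\le1}|f(x-y)|.$$

The following facts are standard; compare [NT, §4].

**(P1)** We have $\|O_tf\|=\sup\|F_\tau f-f\|$, where the supremum is over deterministic $\tau$ with $\|\tau\|_\infty\le t$.

The inequality $\ge$ is clear. For the converse, take a dense sequence $(y_i)$ in the ball of radius $t$. Let $\tau_n(x)$ be the first maximizer of $|f(x-y)-f(x)|$ among $y_1,\dots,y_n$, and use monotone convergence.

**(P2)** A ball of radius $t\ge1$ is covered by $O(t^d)$ unit balls, so $\|\sup_{|y|\le t}|f(\cdot-y)|\|\lesssim t^{d/2}\|f^\#\|$. Also, a unit ball meets boundedly many $Q_k$. Hence

$$\|f^\#\|^2\asymp\sum_k\sup_{Q_k}|f|^2,\qquad \|O_tf\|\lesssim t^{d/2}\|f^\#\|\quad(t\ge1).$$

In particular $\|f\|_\infty\lesssim\|f^\#\|$. Under (W), every $f\in U$ tends to zero at infinity.

**(P3)** By (P1), (P2) and $f^\#\le|f|+O_1f$, estimate (1) implies (W), and (1) is equivalent to

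$$\|O_tf\|\lesssim t\|f\|\qquad(f\in U,\ 0<t\le1).\tag{7}$$

The same holds with $t^\alpha$ in place of $t$ in both estimates. Since $O_tf(x)\le t\|\nabla f\|_{L^\infty(B(x,1))}$ for $t\le1$, we have (L) $\Rightarrow$ (1) $\Rightarrow$ (W).

**(P4)** Fix a Schwartz function $\eta$ with $\hat\eta=1$ on $[-\pi,\pi]^d$ and $\operatorname{supp}\hat\eta\subset[-2\pi,2\pi]^d$. Put $w(x)=(1+|x|)^{-d-1}$.

If $g\in PW$, then $g=\eta*g$. Therefore $g^\#\lesssim w*|g|$ and $\|g^\#\|\lesssim\|g\|$. Applying this to each $\partial_ig$ shows that $PW$ satisfies (L) and that

$$\|O_tg\|\lesssim t\|\nabla g\|\qquad(g\in PW,\ t\le1).\tag{8}$$

**(P5)** Averaging $|e^{-iy\cdot\xi}-1|^2$ over $|y|\le t$ and using Plancherel's theorem gives

$$\int\min(1,t|\xi|)^2|\hat f(\xi)|^2d\xi\lesssim\omega(f,t)^2.$$

To handle precise representatives, put

$$Du(x,z)=\sup_{\varepsilon>0}|M_\varepsilon u(z)-M_\varepsilon u(x)|.$$

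We write $\mathcal Mu=\sup_\varepsilon M_\varepsilon|u|$ for the Hardy–Littlewood maximal function. The operator $\mathcal M$ is bounded on $L^2$.

**Lemma 1.** *Let $f=\sum_ju_j$ in $L^2$, with each $u_j$ continuous. If $f^*(x)$ exists and $\sum_jDu_j(x,z)<\infty$, then $f^*(z)$ exists and*

$$f^*(z)-f^*(x)=\sum_j\big(u_j(z)-u_j(x)\big).$$

*Proof.* Ball averages are continuous functionals on $L^2$, so

$$M_\varepsilon f(z)-M_\varepsilon f(x)=\sum_j\big(M_\varepsilon u_j(z)-M_\varepsilon u_j(x)\big).$$

Let $\varepsilon\to0$ and use dominated convergence for series. ∎

## 4. Proof of Theorem A

For a general $u\in U_h$ with $h$ small, (W) gives only $\|u^\#\|\lesssim h^{-d/2}\|u\|$. The key point is that the loss disappears if the spectrum of $u$ is narrow modulo the dual lattice.

**Lemma 2.** *Assume (W). Let $0<h\le1/2$ and $\xi_0\in\mathbb R^d$. Suppose that $u\in U_h$ has spectrum in*

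$$E=\xi_0+[-\pi,\pi]^d+(2\pi/h)\mathbb Z^d.$$

*Then $\|u^\#\|\lesssim\|u\|$, uniformly in $h$ and $\xi_0$.*

*Proof.* By Poisson summation,

$$\sum_{n\in\mathbb Z^d}h^d\eta(hn)e^{-ihn\cdot(\xi-\xi_0)}=\sum_{l\in\mathbb Z^d}\hat\eta(\xi-\xi_0+2\pi l/h).$$

For $\xi\in E$, one term on the right equals $1$. The others vanish because $2\pi/h-\pi\ge3\pi$. Therefore

$$u(x)=\sum_nh^d\eta(hn)e^{ihn\cdot\xi_0}\,u(x-hn).\tag{9}$$

This identity holds in $L^2$. It holds at every point because $u$ is bounded and continuous and the coefficients are summable.

Let $b=\sum_{Q\in\mathcal Q_h}(\sup_Q|u|)\mathbf 1_Q$. Rescaling (W) gives $\|b\|\lesssim\|u\|$.

Fix $x$. Each $Q\in\mathcal Q_h$ contains exactly one of the points $x-hn$. For this $n$ and all $z\in Q$ we have $|x-z-hn|\le\sqrt d$, and so $|\eta(hn)|\lesssim w(x-z)$. Thus

$$h^d|\eta(hn)|\,|u(x-hn)|\lesssim\int_Qw(x-z)b(z)\,dz.$$

Summing in (9) gives $|u|\lesssim w*b$. Since $w(\cdot-y)\lesssim w$ for $|y|\le1$, also $u^\#\lesssim w*b$. Young's inequality finishes the proof. ∎

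**Proof of (a).** We first show that

$$\|O_1f\|\lesssim\sum_{j\ge0}\omega(f,2^{-j})\qquad(f\in U).\tag{10}$$

We may assume that the sum is finite.

The space $U_h$ is invariant under every bounded $(2\pi/h)\mathbb Z^d$-periodic Fourier multiplier. For trigonometric polynomials this is invariance under translations by $h\mathbb Z^d$. A general such multiplier is the a.e. limit of a uniformly bounded subsequence of its Fejér means, and $U_h$ is closed.

Classify nonzero integer vectors by the largest power of $2$ dividing all their coordinates. This partitions $\mathbb Z^d\setminus\{0\}$ into the cosets

$$\Gamma_{j,\nu}=2^{j-1}\nu+2^j\mathbb Z^d,\qquad j\ge1,\quad\nu\in\{0,1\}^d\setminus\{0\}.$$

Put $E_{j,\nu}=2\pi\Gamma_{j,\nu}+[-\pi,\pi)^d$, and define

$$\hat g=\hat f\,\mathbf 1_{[-\pi,\pi)^d},\qquad \hat u_{j,\nu}=\hat f\,\mathbf 1_{E_{j,\nu}}.$$

Then $f=g+\sum_{j,\nu}u_{j,\nu}$ in $L^2$.

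By refinability, $f\in U_{2^{-j}}$. The set $E_{j,\nu}$ is $2\pi2^j\mathbb Z^d$-periodic, so $u_{j,\nu}\in U_{2^{-j}}$, and Lemma 2 applies with $h=2^{-j}$. On $E_{j,\nu}$ we have $|\xi|\ge\pi(2^j-1)\ge2^j$. Hence (P5) gives

$$\|u_{j,\nu}^\#\|\lesssim\|u_{j,\nu}\|\lesssim\omega(f,2^{-j}).$$

By (P2) the series converges uniformly, so the decomposition of $f$ holds at every point. Consequently

$$O_1f\le O_1g+2\sum_{j,\nu}u_{j,\nu}^\#.$$

By (8) and (P5), $\|O_1g\|\lesssim\|\nabla g\|\lesssim\omega(f,1)$. This proves (10).

Now let $f\in U_s$ and $0<r\le s$. Choose an integer $m\ge0$ such that $h=2^{-m}s$ satisfies $r\le h<2r$. Then $f\in U_h$. Rescaling (10) and using $\omega(f,2t)\le2\omega(f,t)$ gives

$$\|O_rf\|\le\|O_hf\|\lesssim\sum_{j\ge0}\omega(f,2^{-j}h)\le2\sum_{j\ge0}\omega(f,2^{-j}r).$$

This is (4). The last assertion of (a) follows from $\omega(f,t)\le t\|\nabla f\|$.

**Proof of (b) and (c).** Condition (W) is necessary by (P3). The condition on $\omega$ is necessary because translations are deformations.

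Conversely, suppose both conditions hold. Apply the uniform boundedness principle to the operators $f\mapsto|y|^{-\alpha}(f(\cdot-y)-f)$ on $U$. It gives $\omega(f,t)\lesssim t^\alpha\|f\|$. Part (a) then gives $\|O_tf\|\lesssim t^\alpha\|f\|$ for $t\le1$, and (P3) proves (c).

For $f\in L^2$, the condition $\omega(f,t)=O(t)$ is equivalent to $f\in H^1$. This proves (b). ∎

**Example 1: a space covered by Theorem A but not by [NT].** Let $a=6/5$. On $L^2[0,1)$ define

$$Tu(x)=\begin{cases}a\,u(2x),&x<1/2,\\ a+(1-a)u(2x-1),&x\ge1/2.\end{cases}$$

Since $(a^2+(1-a)^2)/2<1$, the map $T$ is a contraction. Its fixed point $u$ is nonzero and satisfies $u(x/2)=au(x)$, so $u\notin L^\infty$.

Let $\psi$ equal $u$ on $[0,1)$, equal $1-u(\cdot-1)$ on $[1,2)$, and vanish elsewhere. Then $\int\psi=1$. Substitution on the four half-intervals gives

$$\psi(x)=a\psi(2x)+\psi(2x-1)+(1-a)\psi(2x-2).$$

The function $\phi=\psi*\mathbf 1_{[0,1]}$ is continuous and compactly supported. Its derivative $\psi-\psi(\cdot-1)$ lies in $L^2\setminus L^\infty$. Moreover $\hat\phi(\xi)=\prod_{j\ge1}m(2^{-j}\xi)$, where

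$$m(\xi)=\tfrac14(1+e^{-i\xi})^2\big(a+(1-a)e^{-i\xi}\big).$$

Since $m$ has no zero on $[-\pi/2,\pi/2]$, the function $\hat\phi$ has none on $[-\pi,\pi]$. So $\phi$ is a generator of a refinable space, and so is its $d$-fold tensor power. These spaces satisfy (1) by Theorem A, but they violate (L).

**Example 2: refinability is needed when $d\ge2$.** Points have zero $H^1$ capacity in these dimensions. So for $j\ge1$ there is a continuous $\gamma_j$, compactly supported in $(0,1)^d$, with

$$0\le\gamma_j\le1,\qquad\gamma_j=1\text{ on }2^{-j}\mathbb Z^d\cap(0,1)^d,\qquad\|\gamma_j\|_{H^1}\le1,\qquad|\operatorname{supp}\gamma_j|\le4^{-j}.$$

The space generated by $\phi=\sum_jj^{-2}\gamma_j$ satisfies (W) and lies in $H^1$. However, $\phi$ vanishes on a subset of the unit cube of measure at least $2/3$. On that set, $O_t\phi\ge j^{-2}$ for $t=\sqrt d\,2^{-j}$. Hence $\|O_t\phi\|$ is not $O(t^\alpha)$ for any $\alpha>0$.

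## 5. Proofs of Theorem B and Corollary C

The quantity $\Lambda_s$ is modelled on the weighted pull-back measures used for differences of analytic composition operators [M, KW]. For Carleson measures and entire symbols on Paley–Wiener spaces, see [HHT]. Inequality (11) below is a pointwise inequality of Hajłasz type [H].

**Proof of B(a).** Take $s=1$ and write $\rho=\min(1,|\tau|)$.

Assume (L). For $f\in U$ put

$$b_k=\sup_{Q_k}|f|+\|\nabla f\|_{L^\infty(k+[-1,2]^d)},\qquad b=\sum_kb_k\mathbf 1_{Q_k}.$$

By (L) and (P3), $\sum b_k^2\lesssim\|f\|^2$. Considering the cases $|x-z|\le1$ and $|x-z|>1$ separately, we get

$$|f(z)-f(x)|\le\min(1,|x-z|)\,\big(b(x)+b(z)\big)\qquad\text{for all }x,z.\tag{11}$$

Therefore

$$\mathbb E\|F_\tau f-f\|^2\le2\sum_kb_k^2\ \mathbb E\int\big(\mathbf 1_{Q_k}(x)+\mathbf 1_{Q_k}(x-\tau(x))\big)\rho(x)^2dx\lesssim\Lambda_1(\tau)^2\|f\|^2.\tag{12}$$

Conversely, assume $N_1\lesssim\Lambda_1$. Let $0<t\le1$, and let $E$ be a measurable set with $|E\cap Q_k|\le\varepsilon$ for every $k$. The field $\tau=te_i\mathbf 1_E$ has $\Lambda_1(\tau)^2\le3\varepsilon t^2$.

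Taking $E=\mathbb R^d$ shows that $U\subset H^1$. For general $E$, dividing by $t^2$ and letting $t\to0$ gives

$$\int_E|\partial_if|^2\lesssim\varepsilon\|f\|^2\qquad(f\in U).$$

Take finitely many indices $k$ and numbers $0\le\lambda_k<\|\partial_if\|_{L^\infty(Q_k)}$. For small $\varepsilon$, each set $Q_k\cap\{|\partial_if|>\lambda_k\}$ has a subset of measure $\varepsilon$. Taking $E$ to be the union of these subsets gives $\sum\lambda_k^2\lesssim\|f\|^2$. This proves (L). ∎

The lower bound uses finitely many test functions. We construct them with the familiar blow-up argument by which smooth refinable functions reproduce polynomials; compare [CDM].

**Lemma 3.** *Under the hypotheses of Theorem B(b), there is a finite vector $\Phi=(\Phi_1,\dots,\Phi_n)$ of elements of $U$ such that*

$$|\Phi(x)-\Phi(z)|\ge\min(1,|x-z|)\qquad(x\in Q_0,\ z\in\mathbb R^d).$$

*Proof.* Fix a nonzero $f\in U$, of class $C^1$ in the first case. All the functions $f(2^{-j}(\cdot+k))$, with $j\ge0$ and $k\in\mathbb Z^d$, lie in $U$.

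For each $x$ the points $2^{-j}(x+k)$ are dense, so one of these functions is nonzero at $x$. By compactness there is a finite vector $H$ of elements of $U$ with $|H|\ge2$ on $[0,1]^d$. Since $H$ tends to zero at infinity, there is an open ball $B\supset[0,1]^d$ outside which $|H|\le1$.

Let $Z$ be the set of $v\in\mathbb C^d$ such that the constant function $v$ lies in the $L^\infty(B)$-closure of $Y=\{\nabla g|_B:g\in U\}$. Then $Z$ is a linear subspace. We claim that $\nabla f(x_0)\in Z$ whenever $f$ is differentiable at $x_0$.

Choose $k_j\in\mathbb Z^d$ with $|k_j-2^jx_0|\le\sqrt d$, and put

$$g_j(x)=2^jf\big(2^{-j}(x+k_j)\big)\in U.$$

If $f\in C^1$, then $\nabla g_j\to\nabla f(x_0)$ uniformly on $B$. In the other case, differentiability gives $g_j(x)-g_j(0)\to\nabla f(x_0)\cdot x$ uniformly on $B$. Hence $\nabla g_j\to\nabla f(x_0)$ as distributions on $B$. The space $Y$ is finite-dimensional in this case, so it contains the limit. This proves the claim.

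Suppose $Z\ne\mathbb C^d$. By the claim and Rademacher's theorem, some nonzero $a\in\mathbb C^d$ satisfies $a\cdot\nabla f=0$ a.e. Then $(a\cdot\xi)\hat f(\xi)=0$ a.e., which forces $f=0$. So $Z=\mathbb C^d$.

Choose $G_i\in U$ with $\|\nabla G_i-e_i\|_{L^\infty(B)}\le1/(2\sqrt d)$, and let $G=(G_1,\dots,G_d)$. Then $|G(x)-G(z)|\ge|x-z|/2$ for $x,z\in B$. Also $|H(x)-H(z)|\ge1$ for $x\in Q_0$ and $z\notin B$. The vector $\Phi=(2G,H)$ has the required property. ∎

**Proof of B(b).** By Lemma 3 and symmetry, for all $k$, $x$ and $z$,

$$\big(\mathbf 1_{Q_k}(x)+\mathbf 1_{Q_k}(z)\big)\min(1,|x-z|)^2\le2\sum_i|\Phi_i(z-k)-\Phi_i(x-k)|^2.$$

Put $z=x-\tau(x)$, integrate, and take expectations. Since $\Phi_i(\cdot-k)\in U$, we obtain

$$\Lambda_1(\tau)^2\le2N_1(\tau)^2\sum_i\|\Phi_i\|^2.$$

Together with (a), this proves (b). ∎

**Proof of B(c).** We first prove a maximal form of (12). Let $f\in U$. Averaging (11) over simultaneous translations of $x$ and $z$ gives

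$$Df(x,z)\le\min(1,|x-z|)\big(\mathcal Mb(x)+\mathcal Mb(z)\big).$$

Put $\tilde b=\sum_k(\max_{|l-k|_\infty\le1}b_l)\mathbf 1_{Q_k}$. If $x,x'\in Q_k$, then $b(x+y)\le\tilde b(x'+y)$ for all $y$, so $\mathcal Mb(x)\le\mathcal M\tilde b(x')$. Hence

$$\sum_k\sup_{Q_k}(\mathcal Mb)^2\le\|\mathcal M\tilde b\|^2\lesssim\|f\|^2.$$

Repeating (12) with $\sup_{Q_k}\mathcal Mb$ in place of $b_k$, and rescaling, yields

$$\mathbb E\int Df(x,x-\tau(x))^2dx\lesssim\Lambda_s(\tau)^2\|f\|^2\qquad(f\in U_s).$$

Now let $f\in L^2$ make the sum in (5) finite. Apply the last estimate to each $f_j$. By Minkowski's inequality, $\sum_jDf_j(x,x-\tau(x))$ is finite almost everywhere on the product space. Lemma 1 and the Lebesgue differentiation theorem show that $F_\tau f$ is defined almost everywhere and that

$$F_\tau f-f=\sum_j(F_\tau f_j-f_j).\tag{13}$$

Now (5) follows from (a), and it gives the upper bound for $K$.

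For $f\in V_j$ we have $\|f\|_{\dot B^\sigma_{2,1}}\le\sum_{i\ge j}2^{-i\sigma}\|f\|\lesssim2^{-j\sigma}\|f\|$. Hence $K\gtrsim2^{j\sigma}N_{2^j}(\tau)$, and (b) gives the lower bound. ∎

**Proof of Corollary C.** Take $s=1$ and write $A=A_p(\tau,1)$.

Suppose $p\ge2$ and $p>d$. Hölder's inequality gives $\mathbb E\int_{Q_l}\rho^2\le\min(1,A^2)$ for every $l$.

Fix $k$ and $m\ge1$. There are $O(m^{d-1})$ indices $l$ with $|l-k|_\infty=m+1$. For such $l$, the conditions $x\in Q_l$ and $x-\tau(x)\in Q_k$ force $|\tau(x)|\ge m$. By Chebyshev's inequality, the set of these $x$ has expected measure at most $\min(1,(A/m)^p)$. Therefore

$$\Lambda_1(\tau)^2\lesssim\min(1,A^2)+\sum_{m\ge1}m^{d-1}\min\big(1,(A/m)^p\big).$$

Since $p>d$, the sum is $O(A^p)$ for $A\le1$ and $O(A^d)$ for $A\ge1$. So $\Lambda_1(\tau)\lesssim\Theta_d(A)$, and Theorem B(a) applies.

Suppose $p\le d$. Choose $f\in U$ and $x_0$ with $f(x_0)\ne0$. Choose a set $E$ with $|E\cap Q_l|=(1+|l|)^{-d}$ for all $l$. The field $\tau(x)=(x-x_0)\mathbf 1_E(x)$ has $A<\infty$. But $F_\tau f=f(x_0)$ on $E$ and $|E|=\infty$, so $N_1(\tau)=\infty$.

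Suppose $p<2$. Choose $f\in U$, $y\in\mathbb R^d$ and a ball on which $|f(\cdot-y)-f|\ge1$. Let $\tau=y\mathbf 1_E$, where $E$ is a subset of this ball of measure $\varepsilon$. Then $N_1(\tau)\ge\varepsilon^{1/2}/\|f\|$, while $A\le|y|\varepsilon^{1/p}$. The estimate fails as $\varepsilon\to0$. ∎

## 6. Proofs of Theorems D and E

The proof of (2) in [NT] splits $|\tau|$ dyadically and takes suprema over balls. We use the exact value of $|\tau|$ and take suprema over spheres, which saves one dimension.

For continuous $f$ put

$$S_tf(x)=\sup_{|y|=t}|f(x-y)-f(x)|.$$

This function is continuous in $(x,t)$. For $\tau\in\mathcal T(R)$ and any Borel function $G\ge0$, Tonelli's theorem gives

$$\mathbb E\int G(x,|\tau(x)|)\,dx=\mathbb E\int G(x,R)\,dx.\tag{14}$$

**Lemma 4.** *If $U$ satisfies (1), then $\|S_tf\|\lesssim\Theta_{d-1}(t/s)\|f\|$ for all $f\in U_s$ and $t\ge0$.*

*Proof.* Take $s=1$. For $t\le1$, use $S_tf\le O_tf$ and (7).

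Let $t\ge1$ and $|y|=t$. For $z\in B(y,1)$ we have $|f(x-y)|\le f^\#(x-z)$. Averaging over this ball gives

$$\sup_{|y|=t}|f(x-y)|^2\lesssim\int_{t-1\le|z|\le t+1}f^\#(x-z)^2\,dz.$$

The shell has volume $O(t^{d-1})$. Integrating in $x$ and using (W), we get

$$\|S_tf\|\lesssim t^{(d-1)/2}\|f^\#\|+\|f\|\lesssim t^{(d-1)/2}\|f\|.\qquad∎$$

**Proof of Theorem D.** We have $|F_\tau f(x)-f(x)|\le S_{|\tau(x)|}f(x)$. So (14) and Lemma 4 give the upper bound.

For the lower bound take $s=1$. Fix $f\in U$, a point $x_0$, and numbers $0<\delta\le1$ and $M\ge2$ such that

$$|f|\ge2\ \text{ on }B(x_0,\delta),\qquad |f(x)|\le1\ \text{ for }|x-x_0|\ge M-1.$$

These choices depend only on $U$. By (7), $f\in H^1$, and $\partial_1f\ne0$ because $0\ne f\in L^2$.

The function $t\mapsto\|f(\cdot-te_1)-f\|$ is continuous and positive on $(0,\infty)$. It is asymptotic to $t\|\partial_1f\|$ at zero and tends to $\sqrt2\|f\|$ at infinity. Hence the field $\tau_1=Re_1$ satisfies

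$$N_1(\tau_1)^2\gtrsim\mathbb E\min(1,R)^2.$$

Next let $\tau_2(x)=R(x-x_0)/|x-x_0|$, with $\tau_2(x_0)=Re_1$. Suppose $R\ge M$ and $\big||x-x_0|-R\big|<\delta$. Then $x-\tau_2(x)\in B(x_0,\delta)$ and $|f(x)|\le1$. So $|F_{\tau_2}f-f|\ge1$ on a shell of volume $\gtrsim R^{d-1}$, and

$$N_1(\tau_2)^2\gtrsim\mathbb E\big[R^{d-1}\mathbf 1_{R\ge M}\big].$$

Both fields lie in $\mathcal T(R)$. The lower bound now follows from

$$\Theta_{d-1}(t)^2\le M^{d-1}\min(1,t)^2+t^{d-1}\mathbf 1_{t\ge M}.\qquad∎$$

**Proof of E(a).** If $|y|=t$, then $Df_j(x,x-y)\le\mathcal M(S_tf_j)(x)$. The function

$$G(x,t)=\sum_j\mathcal M(S_tf_j)(x)$$

is Borel, because each summand is lower semicontinuous. By Lemma 4, for every $t$,

$$\|G(\cdot,t)\|\lesssim\sum_j\Theta_{d-1}(t/2^j)\|f_j\|<\infty.$$

The series converges as $j\to-\infty$ by hypothesis, and geometrically as $j\to+\infty$.

Apply (14) to the indicator of $\{G=\infty\}$. It shows that $G(x,|\tau(x)|)<\infty$ almost everywhere on the product space. By Lemma 1, $F_\tau f$ is defined almost everywhere and (13) holds. Hence

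$$|F_\tau f(x)-f(x)|\le\sum_jS_{|\tau(x)|}f_j(x).$$

Square this and apply (14), Minkowski's inequality and Lemma 4. The result is (6).

The two special cases follow from $\Theta_{d-1}(t)\le t^\sigma$ for $\beta\le\sigma\le1$, and from $\Theta_{d-1}(t)\le t+t^\beta$. ∎

**Proof of E(b).** Let $U=PW$. On the spectrum of $f_j$ we have $|\xi|\ge2^{-j-1}\pi$, so $\|f_j\|\le2^j\|\nabla f\|$. In particular, if $d\le2$, every $f\in H^1$ satisfies the hypothesis of (a).

For $t>0$ choose the integer $m=m(t)$ with $2^{m-1}<t\le2^m$. Since $\|f_j\|_\infty\lesssim2^{-jd/2}\|f\|$, the series $\sum_{j\ge m}f_j$ converges uniformly to $P_mf$. Grouping these terms in (13) gives, almost everywhere on $\{\tau\ne0\}$,

$$|F_\tau f(x)-f(x)|\le S_t(P_{m(t)}f)(x)+\sum_{j<m(t)}S_tf_j(x),\qquad t=|\tau(x)|.$$

Fix $t$. By the rescaled form of (8), the bound $\|\nabla P_mf\|\le\|\nabla f\|$ and Lemma 4, the $L^2$ norm of the right side is at most a constant times

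$$t\|\nabla f\|+t^\beta\sum_{j<m}2^{-j\beta}\|f_j\|.$$

The second term is at most $t^\beta\|f\|_{\dot B^\beta_{2,1}}$. If $d\le2$, then $\beta<1$, and it is also at most

$$t^\beta\sum_{j<m}2^{j(1-\beta)}\|\nabla f\|\lesssim t\|\nabla f\|.$$

Both assertions now follow from (14). ∎

**Proof of E(c).** *Sufficiency.* Since $\beta>0$, we have

$$\sum_{j\ge0}\Theta_{d-1}(R/2^j)\lesssim(1+R)^\beta,\qquad \Theta_{d-1}(R/2^j)\le(1+R)^\beta2^{-j\beta}\quad(j<0).$$

So (6) gives

$$\mathbb E\|F_\tau f-f\|^2\lesssim\mathbb E\big[(1+R)^{d-1}\big]\,\|f\|^2_{B^\beta_{2,1}}.$$

For $\sigma>\beta$, use the embedding $B^\sigma_{2,q}\subset B^\beta_{2,1}$.

*Necessity.* Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$, and define

$$\tau(x)=\begin{cases}\big(\sqrt{R^2-|x'|^2},\,x'\big),&|x'|<R,\\ Re_1,&|x'|\ge R.\end{cases}$$

Then $\tau\in\mathcal T(R)$. For $|x'|<R$, the map $x\mapsto x-\tau(x)$ sends the line $\mathbb R\times\{x'\}$ isometrically onto the $x_1$-axis. Hence

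$$\mathbb E\|F_\tau f\|^2\ge c_d\,\mathbb E[R^{d-1}]\int_{\mathbb R}|f(t,0)|^2dt.\tag{15}$$

Taking $f$ to be a Gaussian shows that $\mathbb E[R^{d-1}]<\infty$ is necessary.

For the condition on $(\sigma,q)$ we use the standard counterexample to the borderline trace inequality. Take a nonzero Schwartz function $a$ on $\mathbb R$ with spectrum in $[-\pi,\pi]$. Take a Schwartz function $\chi$ on $\mathbb R^{d-1}$ with $\chi(0)=1$ and spectrum in $\{\pi/2<|\xi'|_\infty<\pi\}$. Put

$$f^{(N)}(x)=a(x_1)\sum_{n=1}^N\chi(2^nx').$$

The $n$-th summand is the dyadic block of index $-n$, and its norm is a constant times $2^{-n\beta}$. Thus $\|f^{(N)}\|=O(1)$. Moreover, $\|f^{(N)}\|_{B^\sigma_{2,q}}$ is $O(1)$ if $\sigma<\beta$, and $O(N^{1/q})$ if $\sigma=\beta$.

On the other hand, $f^{(N)}(t,0)=Na(t)$. By (15), there is $c>0$ with

$$\big(\mathbb E\|F_\tau f^{(N)}-f^{(N)}\|^2\big)^{1/2}\ge cN-O(1).$$

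Letting $N\to\infty$ rules out $\sigma<\beta$, and also $\sigma=\beta$ with $q>1$. ∎

## References

[CDM] A. S. Cavaretta, W. Dahmen, C. A. Micchelli, *Stationary subdivision*, Mem. Amer. Math. Soc. 93 (1991), no. 453.

[GT] M. Getter, S. I. Trapasso, *The stability landscape in wave-packet scattering: geometric rigidity and sharp Sobolev thresholds*, arXiv:2607.21578.

[H] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.

[HHT] P. V. Hai, V. N. Huy, P. T. Tien, *Analytic tools and weighted composition operators on Paley–Wiener spaces*, arXiv:2611.21261.

[K] M. Koller, J. Großmann, U. Mönich, H. Boche, *Deformation stability of deep convolutional neural networks on Sobolev spaces*, Proc. IEEE ICASSP 2018, 6872–6876.

[KL] Yu. Kolomoitsev, T. Lomako, *Sharp $L_p$-error estimates for sampling operators*, arXiv:2202.05034.

[KW] H. Koo, M. Wang, *Joint Carleson measure and the difference of composition operators on $A^p_\alpha(\mathbf B_n)$*, J. Math. Anal. Appl. 419 (2014), 1119–1142.

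[M] J. Moorhouse, *Compact differences of composition operators*, J. Funct. Anal. 219 (2005), 70–92.

[NT] F. Nicola, S. I. Trapasso, *Generalized moduli of continuity under irregular or random deformations via multiscale analysis*, arXiv:2104.11977. Theorem numbers refer to the version with this title.

[SP] B. Sendov, V. A. Popov, *The Averaged Moduli of Smoothness*, Wiley, 1988.

[WB] T. Wiatowski, H. Bölcskei, *A mathematical theory of deep convolutional neural networks for feature extraction*, IEEE Trans. Inform. Theory 64 (2018), 1845–1866.
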